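# How many pluriharmonics are needed to solve the Dirichlet problem?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson proved that the Dirichlet problem for a minimal subequation is solved by the envelope of functions that are locally maxima of finitely many pluriharmonics. They asked when a single pluriharmonic suffices. We answer this completely: it suffices only for the convexity and Laplace equations. For every other minimal subequation it fails on every admissible domain, and for an open dense set of boundary data. We also strengthen their theorem to uniform approximation by local maxima of $n+1$ pluriharmonic quadratic polynomials, and prove that $n+1$ is optimal in this statement for every $n\ge2$.

## 1. Introduction

### Setting

Let $n\ge2$. Let $\mathrm{Sym}_n$ be the space of real symmetric $n\times n$ matrices, with $\langle A,B\rangle=\operatorname{tr}AB$, and let $\mathcal P$ be the positive semidefinite cone. We write $B(x,y)=Bx\cdot y$.

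Throughout, $F$ is a closed convex cone with $\mathcal P\subset F\ne \mathrm{Sym}_n$. Its *edge* is $E=F\cap(-F)$. Following [HL1], $F$ is *complete* if $E\cap\mathcal P=\{0\}$, and *minimal* if in addition $F=E+\mathcal P$. Every subspace $E$ with $E\cap \mathcal P=\{0\}$ is the edge of the minimal subequation $E+\mathcal P$ [HL1, Lemma 5.1]. We always assume that $F$ is complete.

A function $u$ is *$F$-subharmonic* if $D^2u\in F$ in the viscosity sense. An *edge function*, or *pluriharmonic*, is a function $h$ such that $\pm h$ are both $F$-subharmonic. An *edge quadratic* is a polynomial of degree at most two with Hessian in $E$.

A bounded connected open set $\Omega$ is *admissible* if its boundary is smooth and strictly $F$-convex. That is, $\Omega$ has a smooth defining function $\rho$, negative inside, with $D^2\rho\in\operatorname{Int}F$ on $\partial\Omega$. Balls are admissible.

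For admissible $\Omega$ and $\varphi\in C(\partial\Omega)$, the problem $D^2H\in\partial F$, $H|_{\partial\Omega}=\varphi$, has a unique viscosity solution $H_\varphi\in C(\overline\Omega)$. It is the largest upper semicontinuous function on $\overline\Omega$ that is $F$-subharmonic in $\Omega$ and at most $\varphi$ on $\partial\Omega$. This is [HL2, Theorem 6.2 and its proof]. The dual convexity hypothesis there is automatic, because $F$ is contained in its Dirichlet dual.

For $x\in\Omega$, let $U^k_\varphi(x)$ be the supremum of $u(x)$ over all upper semicontinuous $u$ on $\overline\Omega$ such that

* $u\le\varphi$ on $\partial\Omega$, and
* $u$ is, locally in $\Omega$, the maximum of at most $k$ edge functions.

Define $U^\infty_\varphi$ by allowing any finite number. Then
$$U^1_\varphi\le U^2_\varphi\le\dots\le U^\infty_\varphi\le H_\varphi .$$

### Previous results

The main envelope theorem of Harvey and Lawson [HL1, Theorem 9.3] states that $U^\infty_\varphi=H_\varphi$ when $F$ is minimal and $\Omega$ is admissible.

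Their Question 1 asks when the envelope of global edge functions already equals $H_\varphi$. They show that it does for $F=\mathcal P$ and for the Laplacian, and leave the other cases open. The Lagrangian case is raised again in [HL3, Remark 4.10]. Their envelope uses edge functions continuous on $\overline\Omega$. It is therefore at most $U^1_\varphi$, and our negative results apply to it.

Piecewise smooth approximation in general potential theories goes back to Słodkowski [Sl]. Individual counterexamples to Question 1 are suggested by classical distinctions, such as those between representing and Jensen measures, or between polyconvexity and rank-one convexity. We claim no novelty for such isolated cases. We know of no earlier classification, and of no earlier general bounds on the number of pieces.

### New results

**Theorem A.**

1. *Let $F$ be minimal, let $\Omega$ be any bounded open set, and let $u\in C(\overline\Omega)$ be $F$-subharmonic in $\Omega$. For every $\varepsilon>0$ there is $w\in C(\overline\Omega)$ with $u-\varepsilon\le w\le u$ that is, locally in $\Omega$, the maximum of at most $n+1$ edge quadratics. In particular, $U^{n+1}_\varphi=H_\varphi$ on admissible domains.*
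2. *If $F$ is not minimal and $\Omega$ is admissible, then $U^\infty_\varphi\ne H_\varphi$ for some quadratic polynomial $\varphi$.*

**Theorem B.** *Let $F$ be minimal, with $E\neq\{0\}$ and $\operatorname{codim}E\ge2$. Let $\Omega$ be any admissible domain.*

1. *For every $x_0\in\Omega$ there is a polynomial $\varphi$ with $U^1_\varphi(x_0)<H_\varphi(x_0)$.*
2. *The set of $\varphi$ with $U^1_\varphi\neq H_\varphi$ is open and dense in $C(\partial\Omega)$.*

Theorems A(2) and B, together with the two positive cases in [HL1], settle Question 1.

**Corollary.** *Let $F$ be complete and $\Omega$ admissible. The envelope of global edge functions equals $H_\varphi$ for all $\varphi$ if and only if $F=\mathcal P$, or $F=\{B:\langle A,B\rangle\ge0\}$ for some $A>0$.*

**Theorem C.** *Let $n\ge2$.*

1. *The number $n+1$ in the approximation statement of Theorem A is optimal, even for solutions. For some minimal $F$ on $\mathbb R^n$, some solution $H_\varphi$ on a ball is not a uniform limit of functions that are locally maxima of at most $n$ edge quadratics.*
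2. *For some minimal $F$ on $\mathbb R^n$ and some $\varphi$ on the unit sphere, $U^{n-1}_\varphi\ne H_\varphi$.*

Thus, even for the pointwise envelope with arbitrary edge functions, the least number of pieces that always works is $n$ or $n+1$. We do not decide between these two values for that weaker problem.

Theorem A follows from classical gluing and a general position argument. The main work is in Theorems B and C. Section 6 answers two further questions from [HL1].

## 2. Preliminaries

Let $F^\circ=\{A:\langle A,B\rangle\ge0\text{ for all }B\in F\}\subset\mathcal P$, and put $\Delta_Au=\langle A,D^2u\rangle$. By completeness, $F^\circ$ contains a matrix $A_0>0$ [HL1, Proposition 3.10]. Positive definite matrices are then dense in $F^\circ$, and for each of them $\Delta_A$ is the Laplacian in suitable linear coordinates.

Consequently, a continuous $u$ is $F$-subharmonic if and only if $\Delta_Au\ge0$ in distributions for all $A\in F^\circ$. Continuous $F$-subharmonicity is a local property. It is preserved by sums, maxima, mollification and locally uniform limits. Edge functions are $\Delta_{A_0}$-harmonic, so they are exactly the smooth solutions of $D^2h\in E$.

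If $F$ is minimal, the definitions give
$$F^\circ=E^\perp\cap\mathcal P,\qquad \operatorname{Int}F=E+\operatorname{Int}\mathcal P. \tag{1}$$

Let $0\ne A\in F^\circ$ have range $W$. The *$A$-leaf* $L_x$ is the component of $\Omega\cap(x+W)$ containing $x$. Mollification shows that a continuous $F$-subharmonic function restricts to a subharmonic function on $L_x$ for the operator $\Delta_A$, which is elliptic on $W$. Hence, for $F$-subharmonic $u\in C(\overline\Omega)$,
$$u(x)\le\max_{\overline{L_x}\cap\partial\Omega}u. \tag{2}$$

Finally, $H_\varphi(x)$ and $U^k_\varphi(x)$ are $1$-Lipschitz functions of $\varphi$ in the supremum norm.

## 3. Proof of Theorem A

We use gluing in the style of Richberg [R].

**Lemma 3.1.** *Let $\Omega$ be bounded and open, and let $g\in C(\overline\Omega)$. Let $\mathcal C$ be a class of locally defined smooth functions, closed under adding constants. Suppose that for each $a\in\Omega$ and $\delta>0$ there are a closed ball $D\subset\Omega$, centred at $a$ and of radius less than $\delta$, and $f\in\mathcal C$ defined near $D$, such that*
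$$f(a)>g(a),\qquad f<g\ \text{ on }\partial D,\qquad f<g+\delta\ \text{ on }D. \tag{3}$$
*Then for each $\varepsilon>0$ there is $w\in C(\overline\Omega)$ with $g\le w\le g+\varepsilon$ that is, locally in $\Omega$, the maximum of at most $n+1$ members of $\mathcal C$.*

*Proof.* Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Apply the hypothesis at each $a$ with $\delta=\min(\varepsilon,d(a)/2)$. Cover each compact shell $\{x\in\Omega:2^{-j-1}\le d(x)\le2^{-j}\}$, $j\in\mathbb Z$, by finitely many of the sets $\{x\in \operatorname{Int}D:f>g\}$ with centres in that shell. This gives a locally finite family $(D_i,f_i)$.

Add to each $f_i$ a constant $c_i>0$ small enough to preserve (3). We can arrange that no $n+2$ of the new functions agree at a point. Indeed, for $n+2$ given indices, the bad vectors of constants lie in the image of
$$(x,s)\mapsto(s-f_i(x))_i .$$
This is a smooth map from an open subset of $\mathbb R^{n+1}$ to $\mathbb R^{n+2}$, so its image is a null set. Independent uniform choices of the $c_i$ in small intervals therefore work almost surely.

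Put $w(x)=\max\{f_i(x):x\in D_i\}$. Then $0<w-g<\min(\varepsilon,d)$. By (3), indices with $x\in\partial D_i$ are irrelevant near $x$. So near $x$, the function $w$ is the maximum of those $f_i$ with $x\in\operatorname{Int}D_i$ and $f_i(x)=w(x)$. There are at most $n+1$ of them. Setting $w=g$ on $\partial\Omega$ gives a continuous extension. ∎

**Proof of A(1).** First take $g=u+\varepsilon|x|^2$, and let $\mathcal C$ consist of the smooth functions with Hessian in $\operatorname{Int}F$. On a ball of small radius $r$ about $a$, set
$$f=u*\chi+\varepsilon|x|^2+\tfrac\varepsilon2\big(\tfrac12r^2-|x-a|^2\big),$$
where the mollifier $\chi$ is chosen so that $|u*\chi-u|<\varepsilon r^2/4$ on the ball. Then $D^2f\in F+\varepsilon I$ and (3) holds. Let $G$ be the function given by Lemma 3.1.

For each $a\in\Omega$, some $f\in\mathcal C$ touches $G$ from below at $a$. By (1), $D^2f(a)=B+P$ with $B\in E$ and $P>0$. Let $q$ be the quadratic with Hessian $B$ and with the same value and gradient as $f$ at $a$. Then $q(a)=G(a)$, and $q<G$ on a punctured neighbourhood of $a$. So, on a small ball, $q$ plus a small positive constant satisfies (3) with $G$ in place of $g$.

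Apply Lemma 3.1 to $G$ and the class of edge quadratics. We obtain $w$ with $u\le w\le u+C\varepsilon$, where $C$ depends only on $\Omega$. Subtract $C\varepsilon$ and rename $\varepsilon$. ∎

**Proof of A(2).** Take a matrix in $F\setminus(E+\mathcal P)$ and subtract a nonnegative multiple of $I$ to obtain $B\in\partial F\setminus(E+\mathcal P)$. By uniqueness, $H(x)=\frac12B(x,x)$ is the solution for its own boundary values $\varphi$.

The family defining $U^\infty_\varphi$ is closed under finite maxima, and its members are continuous and $(E+\mathcal P)$-subharmonic in $\Omega$. If its supremum were $H$, Dini's argument would make $H$ a locally uniform limit of such functions. This would force $B\in E+\mathcal P$, a contradiction. ∎

## 4. Proof of Theorem B

In this section $F$ and $\Omega$ are as in Theorem B. Put
$$Z=\{e\in\mathbb R^n: B(e,e)=0\text{ for all }B\in E\}.$$
By (1), $e\in Z$ if and only if $e\otimes e\in F^\circ$.

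The cone $F^\circ$ always contains a nonzero singular matrix. Indeed, take $A_1\in E^\perp$ not proportional to $A_0$, and subtract the largest multiple of $A_0$ that leaves it positive semidefinite.

### 4.1. An obstruction and two constructions

**Lemma 4.1.** *Let $q$ be an edge quadratic. If $H_\varphi=q$ near $x_0\in\Omega$, and $\varphi<q$ at some boundary point, then $U^1_\varphi(x_0)<H_\varphi(x_0)$.*

*Proof.* Otherwise there are edge functions $h_j\le H_\varphi$ on $\Omega$ with $h_j(x_0)\to q(x_0)$. By Harnack's inequality, a subsequence converges locally uniformly to a $\Delta_{A_0}$-harmonic function $h\le H_\varphi$. The function $h-q$ has local maximum $0$ at $x_0$, so $h\equiv q$. Then $q\le H_\varphi$ on $\overline\Omega$, a contradiction. ∎

**Lemma 4.2.** *Let $v\in C(\overline\Omega)$ be $F$-subharmonic, with $v\le\varphi$ on $\partial\Omega$. Let $q$ be an edge quadratic and $N$ an open set such that $v=q$ on $N\cap\overline\Omega$ and $\varphi=q$ on $N\cap\partial\Omega$. Then $H_\varphi(x)=q(x)$ whenever some leaf through $x$ has closure in $N$.*

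*Proof.* We have $H_\varphi\ge v$. For the reverse inequality, apply (2) to $H_\varphi-q$. ∎

We now construct subsolutions that vanish on an open set but are negative somewhere. We truncate a subsolution on only part of its negative set. Related truncations are familiar in the calculus of variations; compare [Sv].

**Lemma 4.3.** *Suppose $B\in E$ and $B(e,e)=B(e,d)=0\ne B(d,d)$, where $e=0$ is allowed. Let $K\subset a+\mathbb Re$ be compact. There is a continuous $F$-subharmonic $v$ on $\mathbb R^n$ with $v=0$ near $K$ and $v(a+d)<0$.*

*Proof.* Normalize $B(d,d)=-1$. Write $\xi=x-a-d/2=sd+te+z$, with $z$ in a fixed complement of $\operatorname{span}(d,e)$. Omit $t$ if $e=0$. For each $\delta>0$ there is $M$ such that
$$B(\xi,\xi)\le-\tfrac12s^2+\delta t^2+M|z|^2 .$$
Therefore
$$w=\tfrac1{16}-\tfrac12s^2+\delta t^2+M|z|^2$$
has Hessian in $B'+\mathcal P$ with $B'=2B\in E$, hence in $F$. It is positive on $\{s=0\}$ and negative at $a+d$, where $s=\frac12$. For small $\delta$ it is also negative on $K$, where $s=-\frac12$ and $z=0$. Take $v=w$ on $\{s\ge0\}$ and $v=\max(w,0)$ on $\{s\le0\}$. ∎

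**Lemma 4.4.** *Suppose $Z=\{0\}$. Let $g$ be an edge quadratic with $g(p)=0$, and let $K\subset\{g>0\}$ be compact. There is a continuous $F$-subharmonic $v$ on $\mathbb R^n$ with $v=0$ near $K$ and $v(p)<0$.*

*Proof.* Take $p=0$. The cone $F^\circ$ has no element of rank one. By compactness, its elements of trace one have all eigenvalues at most some $\theta<1$. Choose $\alpha\in(0,1)$ with $(2-\alpha)\theta\le1$. For such elements $A$ and $x\ne0$,
$$\Delta_A|x|^\alpha=\alpha|x|^{\alpha-2}\Big(1-(2-\alpha)\frac{A(x,x)}{|x|^2}\Big)\ge0 .$$
No smooth function touches $|x|^\alpha$ from above at $0$. So $|x|^\alpha$ is $F$-subharmonic on $\mathbb R^n$.

Choose $\Lambda$ with $|x|^\alpha<\Lambda g$ on $K$. Since $\alpha<1$, there are $0<s<\operatorname{dist}(0,K)$ and $\delta>0$ such that $w=|x|^\alpha-\Lambda g-\delta$ is positive on $\{|x|=s\}$. Take $v=w$ for $|x|\le s$ and $v=\max(w,0)$ for $|x|\ge s$. ∎

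**Lemma 4.5.** *If $n\ge3$ and $Z\ne\{0\}$, there are $e\in Z\setminus\{0\}$, $B\in E$ and $d\in\mathbb R^n$ with $B(e,d)=0\neq B(d,d)$.*

*Proof.* Suppose not. Then for all nonzero $e\in Z$ and nonzero $B\in E$, the quadratic form $B$ vanishes on $\ker B(e,\cdot)$. In particular,
$$B(e,\cdot)\ne0\quad\text{for all such }e\text{ and }B. \tag{4}$$
Fix $e$ and write $\ell_B=B(e,\cdot)$. The map $B\mapsto\ell_B$ is injective. For $B\ne0$ we have $B(x,x)=\ell_B(x)\sigma_B(x)$, with a linear form $\sigma_B$ that is unchanged when $B$ is rescaled.

Let $B,C\in E$ be linearly independent. On the hyperplane $\{\ell_B\pm\ell_C=0\}$, the form $B\pm C$ vanishes and also equals $\ell_B(\sigma_B-\sigma_C)$. So $\sigma_B-\sigma_C$ vanishes on two distinct hyperplanes, and is zero.

Thus $\sigma=\sigma_B$ is independent of $B$, and $\ker\sigma\subset Z$. Fix $B\neq0$. Since $n\ge3$, there is a nonzero $e'\in\ker\sigma\cap\ker\ell_B$. Then $e'\in Z$ and $B(e',\cdot)=0$, contradicting (4). ∎

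### 4.2. Proof of B(1)

By Lipschitz dependence on $\varphi$ and polynomial approximation, it suffices to find a continuous $\varphi$.

**The cases $Z=\{0\}$ or $n\ge3$.** We find a nonzero $A\in F^\circ$, with range $W$, and a continuous $F$-subharmonic $v$ that vanishes near $K=\overline\Omega\cap(x_0+W)$ and is negative at a boundary point.

* If $Z=\{0\}$, take any nonzero singular $A\in F^\circ$ and any $p\in\partial\Omega\setminus(x_0+W)$. Apply Lemma 4.4 to an affine $g$ with $g(p)=0$ and $g=1$ on $x_0+W$.
* If $Z\ne\{0\}$ and $n\ge3$, take $e,B,d$ from Lemma 4.5 and put $A=e\otimes e$. Rescale $d$ so that $x_0+d\in\partial\Omega$, and apply Lemma 4.3.

Let $\varphi=v|_{\partial\Omega}$. By compactness, any neighbourhood of $K$ contains $\overline\Omega\cap(x+W)$ for all $x$ near $x_0$. Lemma 4.2 gives $H_\varphi=0$ near $x_0$, and Lemma 4.1 applies with $q=0$.

**The case $n=2$.** Here $E$ is spanned by an indefinite form. Choose affine coordinates $(x,y)$ centred at $x_0$ in which this form is $xy$. Then $F$-subharmonic means separately convex, and $\rho_{xx},\rho_{yy}>0$ on $\partial\Omega$.

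At the upper endpoint of the vertical leaf through the origin we have $\rho_y\ne0$, since otherwise $\rho$ would be positive just below that point. So, for $x$ in a small interval about $0$, the vertical leaf through $(x,0)$ has upper endpoint $(x,c(x))$, with $c$ smooth and positive. Since $\rho_{xx}>0$, the function $c$ is not constant. After a reflection if necessary, there are $a<0<b$ in this interval with $c(a)<c(b)$. Put
$$v(x,y)=\begin{cases}0&\text{if }x\le b\text{ and }y\le c(a),\\ (b-x)(y-c(a))&\text{otherwise.}\end{cases}$$
This function is continuous and separately convex. It vanishes on the vertical leaves through $(a,0)$ and $(b,0)$.

Let $\varphi=v|_{\partial\Omega}$. By (2), $H_\varphi\le0$ on these two leaves. Horizontal convexity gives $H_\varphi\le0$ near the origin, where also $H_\varphi\ge v=0$. Finally, $\varphi(x,c(x))<0$ for $x$ slightly larger than $b$. Lemma 4.1 applies. ∎

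### 4.3. Proof of B(2)

Openness follows from Lipschitz dependence on $\varphi$. For density, fix $\varphi_0\in C(\partial\Omega)$ and $\varepsilon>0$.

Call $p\in\partial\Omega$ a *cap point* if both of the following hold:

* no neighbourhood of $p$ in $\partial\Omega$ lies in a hyperplane;
* for some nonzero $A\in F^\circ$, the closures $\overline{L_x}$ of the $A$-leaves shrink to $p$ as $x\to p$ in $\Omega$.

**Case 1: there is a cap point $p$.** After approximating $\varphi_0$ and subtracting a constant, we may assume that $\varphi_0=0$ near $p$.

We start from the boundary barrier of [HL1]. Write $D^2\rho(p)=B_1+P$ with $B_1\in E$ and $P>0$, and put
$$q(x)=\nabla\rho(p)\cdot(x-p)+\tfrac12B_1(x-p,x-p).$$
Choose a small closed ball $D$ about $p$ such that $\varphi_0=0$ on $D\cap\partial\Omega$ and $q<\rho\le0$ on $(D\cap\overline\Omega)\setminus\{p\}$. Fix $C>\|\varphi_0\|_\infty$, and choose $M>0$ with $Mq<-C$ on $\partial D\cap\overline\Omega$. On $\overline\Omega$, define $\beta=\max(Mq,-C)$ in $D$ and $\beta=-C$ outside $D$. Then $\beta$ is continuous and $F$-subharmonic, $\beta\le\varphi_0$ on $\partial\Omega$, and $\beta=Mq$ near $p$.

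Fix $0\ne B\in E$. We claim that there are boundary points $p'$ arbitrarily close to $p$ with $B(p'-p,p'-p)\ne0$. If not, $B$ vanishes on the tangent hyperplane at $p$, which is the kernel of a linear form $t$. So $B(x,x)=t(x)\sigma(x)$ for a nonzero linear form $\sigma$. Either $\sigma$ is a multiple of $t$, or $\sigma(x-p)\ne0$ on a dense subset of $\partial\Omega$ near $p$. In both cases $t(x-p)=0$ on $\partial\Omega$ near $p$, which is excluded. This proves the claim.

Choose such a $p'\in D$ with $\beta(p')=Mq(p')>-\varepsilon$. Lemma 4.3, with $e=0$, gives $v_0$ vanishing near $p$ with $v_0(p')<0$. Scale it so that $|v_0|<\varepsilon$ on $\overline\Omega$, and set
$$v=\beta+v_0,\qquad \varphi=\max(v,\varphi_0-2\varepsilon)\ \text{ on }\partial\Omega .$$
Then $\|\varphi-\varphi_0\|_\infty\le2\varepsilon$. Both $v$ and $\varphi$ equal $Mq$ near $p$, while $\varphi(p')=v(p')<Mq(p')$. Since $p$ is a cap point, Lemma 4.2 gives $H_\varphi=Mq$ at all points of $\Omega$ near $p$. Lemma 4.1 gives $U^1_\varphi\ne H_\varphi$.

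**Case 2: there is no cap point.** First we show that $Z=\{0\}$. Suppose $0\neq e\in Z$, and let $p$ maximize over $\overline\Omega$ a nonzero linear function that annihilates $e$. Then $\partial_e\rho(p)=0$. Also $\partial_e^2\rho(p)>0$, because $e\otimes e\in F^\circ$. So $\partial\Omega$ is not flat at $p$, and $p\pm se\notin\overline\Omega$ for small $s>0$. For each such $s$ and all $x$ sufficiently near $p$, the $(e\otimes e)$-leaf through $x$ lies in $x+(-s,s)e$. Thus $p$ would be a cap point.

Now let $p$ be a point of $\overline\Omega$ farthest from the origin, and translate so that $p=0$. Let $t$ be the inner normal coordinate and $T=\{t=0\}$. Then $\overline\Omega\setminus\{0\}\subset\{t>0\}$. No nonzero $A\in F^\circ$ has range in $T$, since otherwise $0$ would be a cap point.

It follows that some $B\in E$ is positive definite on $T$. If not, we could separate the subspace $\{B|_T:B\in E\}$ from the open cone of positive definite forms on $T$. This would produce a nonzero element of $E^\perp\cap\mathcal P=F^\circ$ with range in $T$.

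For small $c>0$, the edge quadratic $g=t+cB(x,x)$ is positive on the hemisphere $K=\{|x|=1,\ t\ge0\}$. Take $v$ from Lemma 4.4, restrict it to $\{t\ge0\}$, and redefine it to be $0$ for $|x|\ge1$. It is continuous, it is $F$-subharmonic in $\{t>0\}$, and $v(0)<0$. Scale it so that $|v|\le\varepsilon$.

Let $\Psi$ be the Poisson extension of $v|_T$ to the half-space, for the operator $\Delta_{A_0}$. Then $\Psi$ is continuous on $\{t\geq0\}$, $v\le\Psi$, and $\Psi(0)<0$.

Normalize $\varphi_0(0)=0$. For $r>0$ put
$$\varphi_r=\varphi_0+v(\cdot/r),\qquad H_r=H_{\varphi_r},\qquad G=H_{-\varphi_0}.$$
The function $H_r+G$ is $F$-subharmonic, with boundary values $v(\cdot/r)$. Hence
$$H_r+G\le\Psi(\cdot/r)\quad\text{in }\Omega. \tag{5}$$

Take a nonzero singular $A\in F^\circ$ with range $W$. Take a closed ball $V\subset\{t>0\}$, with centre $\xi$, at distance greater than $1$ from $W$. Every compact subset of $\{t>0\}$ lies in $\Omega/r$ for small $r$, so in particular $rV\subset\Omega$. The function $v(\cdot/r)$ vanishes on the closures of all $A$-leaves meeting $rV$. By (2), and because $H_{\varphi_0}+v(\cdot/r)\le H_r$, we have
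$$H_{\varphi_0}\le H_r\le-G\quad\text{on }rV.$$
Both bounds are continuous and vanish at $0$. Thus $H_r(r\,\cdot)\to0$ uniformly on $V$ as $r\to0$.

Suppose $U^1_{\varphi_r}=H_r$ along a sequence $r\to0$. Then there are edge functions $h_r\le H_r$ with $h_r(r\xi)\to0$. The functions $h_r(r\,\cdot)$ are $\Delta_{A_0}$-harmonic and uniformly bounded above. By Harnack's inequality, a subsequence converges locally uniformly on $\{t>0\}$ to a $\Delta_{A_0}$-harmonic function $h$. We have $h\le0$ on $V$ and $h(\xi)=0$, so $h\equiv0$. But (5) gives $h\le\Psi$, and $\Psi<0$ near $0$. This is a contradiction.

Therefore $U^1_{\varphi_r}\neq H_{\varphi_r}$ for all small $r$, and $\|\varphi_r-\varphi_0\|_\infty\le\varepsilon$. ∎

## 5. Proof of Theorem C

Both parts use the fact that a crease involving the maximal permitted number of pieces cannot stop.

**Lemma 5.1.** *Let $f$ be, near each point of a connected set $\Gamma$, the maximum of at most $k$ polynomials. Let $f_1,\dots,f_k$ be polynomials such that, for each $i$, the set where $f_i$ strictly exceeds the others accumulates at every point of $\Gamma$. If $f=\max_if_i$ near one point of $\Gamma$, then this holds near every point of $\Gamma$.*

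*Proof.* The set of points of $\Gamma$ near which the identity holds is open in $\Gamma$. Let $x\in\Gamma$ be in its closure, and write $f=\max(g_1,\dots,g_k)$ on an open neighbourhood of $x$. Each $f_i$ equals $f$ on a nonempty open subset of this neighbourhood, so it equals some $g_j$ identically. The $f_i$ are distinct, so the two lists coincide. The set is therefore also closed. ∎

### 5.1. Proof of C(1)

Write $\mathbb R^n=\mathbb C\times\mathbb R^{n-2}$, with coordinates $(z,y)$. Let $E$ consist of the Hessians of the functions $\operatorname{Re}(cz^2)$, $c\in\mathbb C$, and let $F=E+\mathcal P$.

Let $\Sigma=\{se^{20\pi is}:1\le s\le2\}$. By Runge's theorem there is a harmonic polynomial $h(z)$ with $h>1$ on $\Sigma$ and $h<-1$ on $-\Sigma$.

Let $\gamma$ be an arc of a line or hyperbola that lies in $\{1\le|z|\le2\}$ and joins the two boundary circles. A ray from $0$ not containing $\gamma$ meets it at most twice. So a continuous argument along $\gamma$ has oscillation at most $6\pi$, and $\arg z-20\pi|z|$ changes by at least $14\pi$. Hence $\gamma$ meets $\Sigma$ and $-\Sigma$ alternately at least six times.

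A polynomial $q$ of degree at most two with $|q-h|<1$ on $\gamma$ would then have five zeros on $\gamma$ without vanishing identically there. By Bézout's theorem, no such $q$ exists. In particular $\deg h>2$. Fix $\varepsilon\in(0,\frac12)$ such that no quadratic is within $\varepsilon$ of $h$ on the unit disc.

**Claim.** *No function $w$ on $\{|z|<3\}$ that is locally the maximum of at most two harmonic quadratics satisfies $|w-h|<\varepsilon$.*

Such a $w$ is not a single quadratic on the unit disc. So near some point $z_0$ of that disc, $w=\max(q_1,q_2)$ with $q_1\ne q_2$ and $q_1(z_0)=q_2(z_0)$. The harmonic polynomial $q_1-q_2$ takes both signs near each of its zeros, and its zero set contains a line or a hyperbola branch through $z_0$. By Lemma 5.1, $w=q_1$ along this curve until it reaches $|z|=2$. This produces an arc $\gamma$ on which $|q_1-h|<1$, which is impossible. The claim follows.

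Now let $H=h(z)+|y|^2$ on the ball of radius $4$. Its Hessian lies in $F$ and is orthogonal to the projection onto $\mathbb C$, which belongs to $F^\circ$. Thus $D^2H\in\partial F$, and $H$ is a solution. For $n=2$ the claim finishes the proof.

Let $n\ge3$. Suppose that $u$ is locally the maximum of at most $n$ edge quadratics $q_i(z)+p_i\cdot y$, and that $|u-H|<\varepsilon$ on the cylinder $\{|z|\le3,\ |y|\le1\}$. Finitely many quadratics suffice near this compact set. After adding a small generic linear function of $y$, we may assume that $0$ is not on the boundary, in $\mathbb R^{n-2}$, of the convex hull of any subset of the $p_i$.

Put $w(z)=\min_{|y|\le1}u(z,y)$. Then $|w-h|<\varepsilon$, and every minimizer has $|y|<1$. Fix $z_0$ with $|z_0|<3$ and a minimizer $y_0$. Near $(z_0,y_0)$, write
$$u=\max_{i\in J}\,(q_i(z)+p_i\cdot y),\qquad |J|\le n,$$
with all these functions equal at $(z_0,y_0)$.

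Since $y_0$ is a minimizer, $0$ lies in the convex hull of $\{p_i:i\in J\}$, and hence in its interior. So $y_0$ is a strict local minimizer. It is the unique minimizer, because $u(z_0,\cdot)$ is convex. For $z$ near $z_0$ the minimizers are therefore near $y_0$. Convexity and linear programming duality give
$$w(z)=\min_{y\in\mathbb R^{n-2}}\max_{i\in J}\,(q_i(z)+p_i\cdot y)=\max_{\mu\in M}\sum_{i\in J}\mu_iq_i(z),$$
where $M=\{\mu\ge0:\sum\mu_i=1,\ \sum\mu_ip_i=0\}$.

The equations defining $M$ have rank $n-1$, so $M$ is a point or a segment. Thus $w$ is locally the maximum of at most two harmonic quadratics, contradicting the claim. ∎

### 5.2. A connectedness lemma

The following is an analogue, for local maxima, of Banchoff's spherical two-piece property [B].

**Lemma 5.2.** *Let $m\ge2$, and let $D\subset\mathbb R^m$ be a closed ball. Let $f$ be, near each point of $D$, the maximum of at most $m$ functions of the form $\lambda|y|^2+b\cdot y+\kappa$. Then $S_c=\{y\in D:f(y)<c\}$ is connected for every $c>\max_{\partial D}f$.*

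*Proof.* **Step 1.** We show that each $y_0\in\overline{S_c}$ has a relatively open neighbourhood $V$ in $D$ such that

* (i) $V\cap\{f\le c\}\subset\overline{S_c}$;
* (ii) $V\cap S_c$ lies in one component of $S_c$.

This is clear if $f(y_0)<c$. Otherwise $y_0$ is interior to $D$, and we normalize $y_0=0$ and $c=0$. Near $0$ we have $f=\max_{i\le k}f_i$, with $k\le m$ and $f_i=\lambda_i|y|^2+b_i\cdot y$. Under the inversion $\xi=y/|y|^2$,
$$f_i(y)=|y|^2a_i(\xi),\qquad a_i(\xi)=\lambda_i+b_i\cdot\xi .$$
So $S_0$ near $0$ corresponds to the part near infinity of the nonempty open convex polyhedron $\Pi=\{\xi:a_i(\xi)<0\text{ for all }i\}$. The closure of $\Pi$ is $\{a_i\le0\text{ for all }i\}$, which gives (i).

Suppose (ii) fails. Then there are $y_j,y_j'\to0$ that lie, for each $j$, in different components of $S_0$. Their inverses $\xi_j,\xi'_j\in\Pi$ tend to infinity. Passing to a subsequence, their directions converge to unit vectors $d,d'$ in the cone
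$$C=\{\eta:b_i\cdot \eta\le0\text{ for all }i\}.$$

If two sequences in $\Pi$ tend to infinity with limiting directions that are not opposite, the segments joining their terms tend to infinity. These segments eventually invert to paths in $S_0$. Hence $d'=-d$. Moreover $C=\mathbb Rd$, because for $d''\in C\setminus\mathbb Rd$ we could join both sequences to $\xi_1+jd''$.

The $b_i$ therefore positively span $d^\perp$, which has dimension $m-1\ge1$. This forces $k=m$, and the $b_i$ are affinely independent, with $\sum\mu_ib_i=0$ for some $\mu_i>0$ satisfying $\sum\mu_i=1$. The function $\sum\mu_ia_i$ is constant, and the constant is negative because $\Pi\ne\emptyset$. So $\ell=\{a_1=\dots=a_m\}$ is a line in $\Pi$ with direction $d$. Each $a_i$ strictly exceeds the others at points arbitrarily near any point of $\ell$.

Inverting back, $\Gamma=\{f_1=\dots=f_m\}$ is a circle or line through $0$, and $f_1<0$ on $\Gamma\setminus\{0\}$. The accumulation hypothesis of Lemma 5.1 holds on $\Gamma\setminus\{0\}$, and hence on $\Gamma$. Therefore $f=f_1$ on the component $\Gamma_0$ of $\Gamma\cap D$ containing $0$.

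Either $\Gamma_0$ is a full circle, or it is an arc with both ends on the connected set $\partial D\subset S_0$. In both cases $\Gamma_0\setminus\{0\}$ lies in one component of $S_0$. Joining $\xi_j$ and $\xi_j'$ by segments to the respective ends of $\ell$ shows that $y_j$ and $y_j'$ eventually lie in this component. This contradiction proves (ii).

**Step 2.** By Step 1, the closures of the components of $S_c$ are pairwise disjoint, and each is open and closed in $D\cap\{f\le c\}$. So two points of $S_c$ in the same component of $D\cap\{f\le c\}$ are in the same component of $S_c$.

Suppose two points lie in different components of $S_{c_0}$, where $c_0>\max_{\partial D}f$. Let $c$ be the infimum of the levels $c'\ge c_0$ at which they lie in one component of $S_{c'}$. A nested intersection of compact connected sets is connected, so they lie in one component of $D\cap\{f\le c\}$, and hence of $S_c$. Thus $c>c_0$. But a path joining them in $S_c$ lies in some $S_{c'}$ with $c_0<c'<c$, a contradiction. ∎

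### 5.3. Proof of C(2)

For $n=2$, apply Theorem B to $E=\mathbb R\operatorname{diag}(1,-1)$.

Let $n\ge3$ and $m=n-1$. Let $\Omega$ be the unit ball, with coordinates $(y,t)\in\mathbb R^m\times\mathbb R$. Choose a smooth function $\psi(y)$ with
$$\psi=-1\ \text{ for }|y|\le\tfrac18\text{ and for }|y|\ge\tfrac38,\qquad \psi=1\ \text{ for }|y|=\tfrac14 .$$
Choose $\Lambda>0$ such that $\psi+\Lambda|y|^2$ is convex. Then choose $0<\delta\le\frac1{16}$ with $\Lambda\delta^2\le\frac12$. Put
$$Q=|y|^2-\delta^2t^2,\qquad E=\mathbb R\,D^2Q,\qquad F=E+\mathcal P.$$

Every edge function is locally $\lambda Q$ plus an affine function, with $\lambda$ constant. Indeed, if $D^2h=\lambda(x)D^2Q$, then $Q_{ii}\,\partial_j\lambda=\partial_ih_{ij}=0$ for $i\ne j$.

The function
$$w=\psi+\Lambda\delta^2t^2=(\psi+\Lambda|y|^2)-\Lambda Q$$
is $F$-subharmonic and positive on $\{|y|=\frac14\}$. Let $v=w$ for $|y|\le\frac14$ and $v=\max(w,0)$ for $|y|\ge\frac14$. Then $v$ is $F$-subharmonic. On $\overline\Omega$ it satisfies $v\le-\frac12$ for $|y|\le\frac18$ and $v=0$ for $|y|\ge\frac38$. Put $\varphi=v|_{\partial\Omega}$.

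For each null vector $e=(\delta\omega,1)$ of $Q$, where $|\omega|=1$, we have $e\otimes e\in F^\circ$. Along the corresponding leaves, $y$ changes by at most $2\delta\le\frac18$. From (2) and $H_\varphi\ge v$ we get
$$H_\varphi(0)\le-\tfrac12,\qquad H_\varphi=0\ \text{ on the connected set }N=\Omega\cap\{|y|>\tfrac12\}.$$

Suppose $U^m_\varphi(x_0)=0$ for some $x_0\in N$. Take $u_j$ in the family defining $U^m_\varphi$ with $u_j(x_0)\to0$. In coordinates given by a basis of null vectors, $-u_j$ is nonnegative and separately concave on $N$. A nonnegative concave function on an interval is at most twice its value at the midpoint. So on any coordinate cube in $N$ with centre $x$,
$$0\le-u_j\le-2^nu_j(x).$$
Chaining such cubes shows that $u_j\to0$ locally uniformly on $N$.

Consider $f_j(y)=u_j(y,0)-\frac12|y|^2$ on $D=\{|y|\le\frac78\}$. It satisfies the hypothesis of Lemma 5.2, and $f_j(0)\le-\frac12$. We also have the uniform limits
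$$f_j\to-\tfrac{25}{128}\ \text{ on }\{|y|=\tfrac58\},\qquad f_j\to-\tfrac{49}{128}\ \text{ on }\partial D.$$
For large $j$, the set $\{f_j<-\frac14\}$ therefore contains $0$ and $\partial D$ but misses the sphere $\{|y|=\frac58\}$. This contradicts Lemma 5.2. Hence $U^{n-1}_\varphi<H_\varphi$ throughout $N$. ∎

## 6. Two quaternionic subequations

For a compact family $\mathcal G$ of nonzero subspaces, let
$$\mathcal P(\mathcal G)=\{B:\langle B,P_W\rangle\ge0\text{ for all }W\in\mathcal G\},$$
where $P_W$ is orthogonal projection onto $W$. Its polar is the convex cone generated by the $P_W$.

On $\mathbb H^d$, with its complex structures $I,J,K$, Harvey and Lawson consider the following two families [HL1, Example 7.6b and Lemma 7.13].

* $\mathcal G_1$ consists of the real spans of quaternionic orthonormal bases. The edge of $\mathcal P(\mathcal G_1)$ is the space of traceless quaternionic Hermitian matrices.
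* $\mathcal G_2$ consists of the $I$-Lagrangian planes, the $J$-complex lines and the $K$-complex lines. The edge of $\mathcal P(\mathcal G_2)$ is the space of real symmetric matrices that anticommute with $J$ and $K$.

They leave open whether these subequations are minimal.

**Proposition 6.1.** *For $d\ge2$, neither subequation is minimal. By Theorem A(2), the envelope theorem fails for both on every admissible domain.*

*Proof.* By (1), it suffices in each case to find $A\in E^\perp\cap\mathcal P$ that is not a positive combination of the $P_W$. Any $W$ occurring in such a combination must lie in the range of $A$.

For $\mathcal G_1$, let $\Phi$ be the linear map from real symmetric matrices to quaternionic Hermitian matrices determined by $\Phi(v\otimes v)=vv^*$. If $\Phi(A)=\mathrm{Id}$, then $A\in E^\perp$. Also $\Phi(P_W)=\mathrm{Id}$ for $W\in\mathcal G_1$. Consider the real $(d+1)$-plane
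$$V=\{(s_1+t\mathbf i,\ s_2+t\mathbf j,\ s_3,\dots,s_d):s_1,\dots,s_d,t\in\mathbb R\}.$$
On $V$ we have $v_1\bar v_2=s_1s_2+s_2t\,\mathbf i-s_1t\,\mathbf j-t^2\mathbf k$. Together with the other entries, this shows that the real components of $vv^*$ span all quadratic forms on $V$. So $\Phi$ is injective on symmetric matrices with range in $V$. Since $\Phi(gAg^{T})=g\Phi(A)g^*$, the same holds for $gV$ whenever $g\in GL_d(\mathbb H)$.

The space $V$ spans $\mathbb H^d$ over $\mathbb H$, so $\Phi(P_V)>0$. Put $g=\Phi(P_V)^{-1/2}$ and $A=gP_Vg^T$. Then $A\ge0$ has range $gV$ and $\Phi(A)=\mathrm{Id}$. If some $W\in\mathcal G_1$ lay in $gV$, injectivity would give $P_W=A$. This is impossible, because their ranks are $d$ and $d+1$.

For $\mathcal G_2$, put $J'=(J+K)/\sqrt2$ and $L=\operatorname{span}_{\mathbb R}(e,J'e)$ for a unit vector $e$. Every element of the edge anticommutes with $J'$, so it has trace zero on $L$. Thus $P_L\in E^\perp\cap\mathcal P$. But $L$ is neither $J$-complex nor $K$-complex, and $\dim L=2<2d$. So $L$ contains no member of $\mathcal G_2$. ∎
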